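# Average Justified Representation in Smoothed Elections: The Erdős–Rényi Threshold Is Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approval-based elections in which $n$ voters choose $k$ winners among $m$ candidates. Average justified representation (AJR) asks that every $\ell$-cohesive group have average satisfaction at least $\ell$. AJR committees need not exist, and deciding whether they do is $\Sigma_2^p$-complete. Han, Tao, Xia, Zhang, and Zhou showed that, in the Erdős–Rényi model, they exist with high probability above a threshold $p_2^*\approx 2.274/k$. They asked what happens in more general models.

We prove that the same threshold governs *every* election. Start from arbitrary ballots and add each approval independently with probability $p$. If $p>p_2^*$, an AJR committee exists with high probability, and a polynomial-time rule that sees only the perturbed ballots finds one. The threshold is exact for every $k\ge2$, and $\mathrm{poly}(k)\log m$ voters suffice.

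We also treat models in which some approvals are impossible but none has probability above $\theta<1$. There it is enough that each voter approves a $\Lambda(\theta)/k$ fraction of the candidates in expectation. The optimal $\Lambda(\theta)$ equals $(1-\theta)^{-1/2}+O(1)$, and it tends to the Erdős–Rényi constant as $\theta\to0$.

## 1 Introduction

Proportional representation promises a group of $\ell\cdot n/k$ like-minded voters the equivalent of $\ell$ seats. The justified representation axioms [3] make this promise precise for approval ballots. *Average justified representation* (AJR), which goes back to [2], is its most literal form: if such a group agrees on $\ell$ candidates, its members should approve $\ell$ winners on average.

In the worst case the promise cannot be kept. Proportional Approval Voting (PAV) guarantees an average of $\ell-1$, and no rule does better by a constant [4, 5]. Ai and Tao [6] showed that deciding whether an AJR committee exists is $\Sigma_2^p$-complete. Yet in experiments even stronger axioms are often satisfiable [13].

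Han et al. [1] explained this gap for the Erdős–Rényi model, where each voter approves each candidate independently with the same probability $p$. For constant $m$ and $k$, AJR committees exist with high probability when $p<1/k$ or $p>p_2^*$, and are unlikely to exist in between. That model has no parties and no popular candidates, so all committees look alike. The first problem left open in [1] is to go beyond it. We ask the following.

> *How much randomness must be added to an arbitrary election before AJR becomes satisfiable?*

One would expect an adversary to need more noise than the empty election does. Adding approvals can destroy AJR, because it creates new cohesive groups, so no monotone coupling applies. The adversary can also plant large groups that are almost a full seat short. We show that none of this helps: exactly $p_2^*$ is needed.

**On Smoothed Analysis.** Perturbing a worst-case input follows Spielman and Teng [10]. Adding random edges to an arbitrary graph follows Bohman, Frieze, and Martin [11]. Xia [9] developed this approach in social choice. Our noise is small: at the threshold, it gives a voter fewer than three extra approved winners in expectation, however large $k$ is.

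**Core Stability.** The core is the other main strengthening of extended justified representation, and it is incomparable with AJR. Becker, Greger, and Peters [7] recently proved that it is never empty. Their committees guarantee an average satisfaction of $\ell-1$, so their theorem does not settle the existence of AJR committees.

## 2 Overview of Contributions

**Approval-Based Multi-Winner Election.** There are $n$ voters and $m>k$ candidates. Voter $v$ approves a set $A(v)$ of candidates. A *committee* $W$ is a set of $k$ candidates, and the *satisfaction* of $v$ is $|A(v)\cap W|$. A group $V$ is *$\ell$-cohesive towards* $L$ if $|V|\ge \ell n/k$, $|L|=\ell$, and $L\subseteq A(v)$ for all $v\in V$.

**Definition 2.1 (AJR).** A committee provides *AJR at level $\ell$* if every $\ell$-cohesive group has average satisfaction at least $\ell$. It provides *AJR* if it does so at every level $\ell\in\{1,\dots,k\}$.

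**Independent and Smoothed Elections.** An *independent election* is given by an arbitrary matrix $(p_{vc})$. Voter $v$ approves candidate $c$ with probability $p_{vc}$, independently over all pairs. The election is *$p$-smoothed* if $p_{vc}\ge p$ for all $v$ and $c$.

Any election becomes $p$-smoothed when each approval is added with probability $p$, or when each entry is flipped with probability $p\le1/2$. Spatial, block, and resampling models [12] with independent noise are independent elections once we condition on their latent variables.

### 2.1 Our Results

As in [1], let $p_2^*$ be the largest root in $[0,1]$ of $F_k(x)=1$, where
$$F_k(x)=k\left(2x(1-x)^k+kx^2(1-x)^{k-1}\right).$$
Let $g(x)=x(2+x)e^{-x}$, and let $\lambda^*\approx2.274$ be the larger positive root of $g(x)=1$. Then $kp_2^*\to\lambda^*$ as $k\to\infty$ (Lemma 3.1).

**Theorem 2.2.** *There are an absolute constant $c_0>0$ and a deterministic polynomial-time rule such that the following holds for every $k\ge2$.*

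1. *Let $p>p_2^*$ and $\eta=\min\{1,k(p-p_2^*)\}$. In every $p$-smoothed election, the rule outputs an AJR committee with probability at least*
$$1-2m^{2k}\exp\left(-c_0\,\eta^4n/k^6\right).$$
2. *Let $p<p_2^*$. There are $p$-smoothed elections with $m=k+1$ and $n\to\infty$ in which an AJR committee exists with probability $o(1)$. For $p=p_2^*$, there are such elections in which this probability is bounded away from $1$.*

The rule is given only the ballots and $k$. It knows neither $p$ nor the matrix. For fixed $\eta$, the theorem needs only $n\ge Ck^7\ln m$ for a constant $C$, so both $k$ and $m$ may grow.

Theorem 2.2 requires every approval to be possible. Our second theorem allows zero entries and bounds the entries from above instead. Say that an independent election has *density at least $\lambda$* if $\frac1m\sum_c p_{vc}\ge\lambda/k$ for every voter $v$.

**Theorem 2.3.** *Fix $\theta\in(0,1)$. Consider independent elections with all $p_{vc}\le\theta$, where $m>k$ are arbitrary constants and $n\to\infty$.*

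1. *With probability $1-o(1)$, one committee provides AJR at every level $\ell$ with $\theta^{\ell-1}<\frac{\ell}{\ell+1}$. If $\theta^{\ell}>\frac{\ell}{\ell+1}$, there are such elections in which, with probability $1-o(1)$, no committee provides AJR at level $\ell$.*
2. *With probability $1-o(1)$, some committee gives every $1$-cohesive group average satisfaction at least $\gamma^*-2\theta-o(1)$, where $\gamma^*=2-g(\sqrt2)\approx0.826$. No constant above $\gamma^*$ can be guaranteed, for any $\theta$.*
3. *Let $\Lambda(\theta)$ be the infimum of all $\lambda$ for which density at least $\lambda$ guarantees an AJR committee with probability $1-o(1)$. With $s=(1-\theta)^{-1/2}$,*
$$\max\{\lambda^*,\,s-2\}\le\Lambda(\theta)\le s+23,\qquad\text{and}\qquad\Lambda(\theta)=\lambda^*+O(\theta)\ \text{ as }\theta\to0.$$

Han et al. [1] observed that only $1$-cohesive groups obstruct AJR in their model, and asked whether this is special to it. Part 1 shows that the same holds in every independent election with $\theta<2/3$, and that it fails once $\theta>\sqrt{2/3}$. For each $\theta$, part 1 leaves at most one level undecided. They also asked how far the average satisfaction can fall. Part 2 answers this for small $\theta$, and the Erdős–Rényi model is again the worst case.

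### 2.2 Comparisons with Other Work

The closest work is [1], which treats constant matrices with constant $m$ and $k$. We use its non-existence result in part 2 of Theorem 2.2. Part 1 does not rely on it. In particular, we obtain a proof of its existence result for $p>p_2^*$ that needs no computer verification. Xia [8] studied the core and EJR+ for matrices whose rows are all equal. In those settings the voters are identically distributed, whereas here each voter may have a different distribution.

The swap argument for PAV and its local-search version come from [3, 4]. Skowron [5] bounded average satisfaction for other convex Thiele rules. Our rule corrects for noise as in randomized response [15]. Running local search on estimated PAV gains also appears in work of Halpern et al. [14] on incomplete votes. The new ingredient is a family of inequalities that account for the original supporters of a candidate together with those created by the noise, with no loss at the threshold.

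### 2.3 Structure of Our Paper

Sect. 3 defines the rule and reduces its analysis to inequalities about a single voter. Sect. 4 verifies these inequalities and proves Theorem 2.2. Sect. 5 proves Theorem 2.3, and Sect. 6 concludes. Appendix A locates $p_2^*$.

## 3 An Intermediate Condition

The idea is to view a smoothed election as a *base* election plus noise of rate exactly $p_2^*$, and to run PAV on the base. A losing candidate then has two kinds of supporters. The optimality of PAV limits those who come from the base. Those who come from the noise are spread over the whole electorate. If few base voters are represented, the second kind matters most and we are close to the Erdős–Rényi model. If many are represented, the first kind matters most, and the noise supplies their missing satisfaction. We capture this trade-off with a single multiplier.

In Sects. 3 and 4 we write
$$q=p_2^*,\qquad \omega=\frac q{1-q},\qquad \nu=k\omega,$$
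and we read $0/0$ as $0$. The following facts are proved in Appendix A.

**Lemma 3.1.** *For all $k\ge2$ we have $2\le\nu\le3$ and*
$$(1-q)^k=\frac{1+\omega}{\nu(2+\nu)}.\tag{1}$$
*Moreover, $0.45<q<0.46$ for $k=3$, $0.37<q<0.38$ for $k=4$, and $kq\to\lambda^*$ as $k\to\infty$.*

**The base election.** Fix a $p$-smoothed election with $p>q$. We generate its ballots as $A(v)=B(v)\cup Z(v)$. The base ballot $B(v)$ contains $c$ with probability $(p_{vc}-q)/(1-q)$, and the noise $Z(v)$ contains $c$ with probability $q$. All these choices are independent.

Let $H(u)=1+\frac12+\dots+\frac1u$, with $H(0)=0$. For $a\notin W$ and $d\in W$, let $\Delta(W,a,d)$ be the expected change in the base PAV score $\sum_vH(|B(v)\cap W|)$ when $a$ replaces $d$. Call $W$ *$\xi$-stable* if $\Delta(W,a,d)\le\xi n$ for all such $a$ and $d$. This property depends only on the matrix.

**The rule.** The base ballots are hidden, but their PAV score has an unbiased estimator. For $0\le u\le k$, define
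$$\psi(u)=\int_0^1\frac{1-(1-x)^u(1+\omega x)^{k-u}}{x}\,dx .$$

**Lemma 3.2.** *For every committee $W$, we have $\mathbb E\big[\psi(|A(v)\cap W|)\mid B(v)\big]=H(|B(v)\cap W|)$. Also, $0<\psi(u+1)-\psi(u)\le e^3$ for $0\le u<k$.*

*Proof.* The product in the integrand has one factor for each winner. The factor is $1-x$ if $v$ approves that winner, and $1+\omega x$ otherwise. Given $B(v)$, the factors are independent. A winner in $B(v)$ contributes $1-x$. Any other winner contributes $q(1-x)+(1-q)(1+\omega x)=1$ in expectation. The first claim now follows from $H(j)=\int_0^1\frac{1-(1-x)^j}{x}dx$. For the second claim,
$$\psi(u+1)-\psi(u)=(1+\omega)\int_0^1(1-x)^u(1+\omega x)^{k-1-u}dx\le(1+\omega)^k\le e^3.\qquad\square$$

The rule *Denoised PAV* proceeds as follows.

1. If some $k$ candidates are approved by all voters, output them.
2. Otherwise, start from any committee $W$. While some swap raises $\sum_v\psi(|A(v)\cap W|)$ by more than $1$, perform it. Then output $W$.

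It suffices to compute each $\psi(u)$ to within $1/(8n)$. This takes polynomial time, since $\psi(u)$ is a polynomial in $\omega$ and $q$ can be approximated by bisection. By Lemma 3.2 there are $O(nk)$ swaps. At the end, no swap raises the exact score by more than $2$.

**Certificates.** For a function $\varphi$ on $[0,k]$ and an integer $0\le t\le k$, put
$$\tilde\varphi(t)=\mathbb E\,\varphi\big(t+\mathrm{Bin}(k-t,q)\big).$$
If $\varphi$ is non-increasing, so is $\tilde\varphi$.

**Definition 3.3.** Let $1\le\ell<k$. An *$\ell$-certificate with margin $\delta\ge 0$* consists of a convex non-increasing function $\varphi:[0,k]\to[0,6]$ and a number $\sigma\in[0,2]$. Writing $\tau=\ell\varphi(\ell)/k$, we require the following for all integers in the stated ranges:
$$\tilde\varphi(t)-\sigma\frac{k-t}{t+1}\le\tau-\delta\,\mathbf 1[t\ge2]\qquad(0\le t\le k),\tag{C1}$$
$$q^{\ell-f}\tilde\varphi(u)+\sigma\frac{u-f}{u}\le\tau-\delta\,\mathbf 1[u\ge2]\qquad(0\le f<\ell,\ f\le u\le k).\tag{C2}$$

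Fix a certificate. For a committee $W$ and a set $L$ of $\ell$ candidates, define
$$Y(W,L)=\sum_{v:\,L\subseteq A(v)}\varphi\big(|A(v)\cap W|\big).$$
Suppose a group $V$ is $\ell$-cohesive towards $L$ and has average satisfaction below $\ell$. Then $L\not\subseteq W$, and Jensen's inequality gives
$$Y(W,L)\ge|V|\,\varphi(\ell)\ge n\tau.\tag{2}$$
The next lemma bounds $Y(W,L)$ from the other side.

**Lemma 3.4.** *Given an $\ell$-certificate with margin $\delta$, every $\xi$-stable $W$ (with $\xi\ge0$) and every $\ell$-set $L\not\subseteq W$ satisfy*
$$\mathbb E\,Y(W,L)\le n\left(\tau-\frac{\delta\eta^2}{11}+2k\xi\right).$$

*Proof.* Let $h=|L\setminus W|\ge1$ and $r=|L\cap W|=\ell-h$. Fix a voter and condition on her base ballot $B$. Put
$$b=|(L\setminus W)\setminus B|,\qquad f=|B\cap L\cap W|,\qquad u=|B\cap W|,\qquad t=u+r-f.$$
She approves all of $L$ with probability $q^{b+r-f}$. If she does, her satisfaction is distributed as $t+\mathrm{Bin}(k-t,q)$. Her expected contribution to $Y(W,L)$ is therefore $q^{b+r-f}\tilde\varphi(t)$.

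By convexity, $q^b\le(1-\frac bh)+\frac bhq^h$. Since $t\ge u$ and $f\le r<\ell$, conditions (C1) and (C2) give
$$
\begin{aligned}
q^{b+r-f}\tilde\varphi(t)&\le\Big(1-\frac bh\Big)\tilde\varphi(t)+\frac bh\,q^{\ell-f}\tilde\varphi(u)\\
&\le\tau-\delta\,\mathbf 1[u\ge2]+\frac\sigma h\left[\frac{(h-b)(k-t)}{u+1}-\frac{b(u-f)}{u}\right].
\end{aligned}
$$

Now consider all swaps that bring in some $a\in L\setminus W$ and remove some $d\in W\setminus L$. Exactly $(h-b)(k-t)$ of them raise her base PAV score, each by $1/(u+1)$. Exactly $b(u-f)$ of them lower it, each by $1/u$. So the bracket is her total change over these swaps. There are at most $hk$ such swaps, and $W$ is $\xi$-stable. Hence the brackets of all voters sum to at most $hk\xi n$ in expectation.

Finally, each winner lies in $B$ independently with probability at least $p-q\ge\eta/k$. Thus
$$\Pr[u\ge2]\ge\binom k2\Big(\frac\eta k\Big)^2\Big(1-\frac1k\Big)^{k-2}\ge\frac{\eta^2}{4e}\ge\frac{\eta^2}{11}.$$
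Summing over voters and using $\sigma\le2$ proves the lemma. $\square$

## 4 Proof of Theorem 2.2

**Proposition 4.1.** *For all $1\le\ell<k$, there is an $\ell$-certificate with margin $1/(70k^2)$.*

We first show that the proposition implies part 1 of the theorem.

*Proof of Theorem 2.2, part 1.* If the rule stops in step 1, every voter has satisfaction $k$ and AJR holds. Otherwise no $k$-cohesive group exists, so only the levels $\ell<k$ matter.

Let $\varepsilon=\eta^2/(770k^2)$ and $\xi=\varepsilon/(4k)$. We may assume $\xi n\ge4$, since otherwise the claimed bound is vacuous for small enough $c_0$. Consider two bad events.

- *Some swap $(W,a,d)$ changes $\sum_v\psi(|A(v)\cap W|)$ by less than $\Delta(W,a,d)-\xi n/2$.* By Lemma 3.2, this change is a sum of $n$ independent terms in $[-e^3,e^3]$ and has mean $\Delta(W,a,d)$. By Hoeffding's inequality, the probability for one swap is at most $\exp(-\xi^2n/(8e^6))$.
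- *Some $\xi$-stable $W$ and some $L\not\subseteq W$ with $|L|<k$ have $Y(W,L)\ge n\tau$.* By Lemma 3.4 and Proposition 4.1, $\mathbb E\,Y(W,L)\le n(\tau-\varepsilon/2)$. By Hoeffding's inequality, the probability for one pair is at most $\exp(-\varepsilon^2n/72)$.

Each event involves at most $m^{2k}$ choices. So one of them occurs with probability at most $2m^{2k}\exp(-c_0\eta^4n/k^6)$.

Suppose neither occurs. The output $W$ satisfies $\Delta(W,a,d)\le2+\xi n/2\le\xi n$ for every swap, so it is $\xi$-stable. By (2), it provides AJR. $\square$

Sects. 4.1–4.4 prove Proposition 4.1. The *slack* of an instance of (C1) or (C2) is $\tau$ minus its left-hand side. Every slack must be nonnegative, and it must be at least $1/(70k^2)$ when $t\ge2$ or $u\ge2$.

### 4.1 The Case $\ell=1$

Take $\varphi(x)=\max\{2-x,0\}$ and $\sigma=1/(2k)$, so that $\tau=1/k$. We have $\tilde\varphi(t)=0$ for $t\ge2$. By (1),
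$$\tilde\varphi(0)=(1-q)^k(2+\nu)=\frac1{kq}=\frac1\nu+\frac1k\le\frac12+\frac1k,\qquad\tilde\varphi(1)=(1-q)^k(1+\omega)\le\frac{\tilde\varphi(0)}2.$$
These bounds give (C1) for $t=0$ and $t=1$.

In (C2) we have $f=0$. For $u=0$, the left-hand side is $q\tilde\varphi(0)=1/k$. For $u=1$, it is at most $\frac1{2k}+\frac1{2k}$. All remaining slacks are at least $1/(2k)$.

The case $u=0$ is tight, and it is exactly the equation $F_k(q)=1$. This is where the Erdős–Rényi threshold enters the proof.

### 4.2 The Case $\ell=2$ and $k\ge5$

Take $\varphi(x)=\max\{3-x,0\}$ and $\sigma=(2-\omega)/k$, so that $\tau=2/k$. Here $2/k\le\omega\le3/k\le3/5$ and $q\le3/8$. We have $\tilde\varphi(t)=0$ for $t\ge3$. By (1) and $\nu\ge2$,
$$
\begin{aligned}
\tilde\varphi(0)&\le(1-q)^k\Big(3+2\nu+\frac{\nu^2}2\Big)\le\frac98(1+\omega),\\
\tilde\varphi(1)&=(1-q)^{k-1}\big(2+(k-1)\omega\big)\le\frac{(1+\omega)^2}{\nu},\\
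\tilde\varphi(2)&=(1-q)^{k-2}=\frac{(1+\omega)^3}{\nu(2+\nu)}\le\frac23\,\tilde\varphi(1).
\end{aligned}
$$

*Condition (C1).* For $t=0$, the slack is at least
$$\frac78+\frac2k-\frac{17}8\omega\ge\frac78-\frac{35}{8k}\ge0.$$
For $t=1$, it is at least
$$\frac1k\left(k-1-\frac1\omega-\frac{(k+1)\omega}2\right).$$
The expression in parentheses is concave in $\omega$. It equals $\frac k2-2-\frac1k$ at $\omega=2/k$, and $\frac{2k}3-\frac52-\frac3{2k}$ at $\omega=3/k$. Both values are at least $0.3$.

For $t=2$, the bounds $3\tilde\varphi(2)\le2\tilde\varphi(1)$ and $\sigma<\tau$ show that the slack is at least two thirds of the slack at $t=1$. It is thus at least $0.2/k$. For $t\ge3$, the slack is at least $\tau$.

*Condition (C2).* We use $kq=\nu/(1+\omega)$ and $q=\omega/(1+\omega)$. The table bounds $k$ times the left-hand side, to be compared with $k\tau=2$.

| $(f,u)$ | upper bound |
|---|---|
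| $(0,0)$ | $\frac98\nu q\le\frac{81}{64}$ |
| $(0,1)$ | $\omega+(2-\omega)=2$ |
| $(0,2)$ | $\frac23\omega+(2-\omega)=2-\frac\omega3$ |
| $(1,1)$ | $1+\omega\le\frac85$ |
| $(1,2)$ | $\frac{(1+\omega)^2}{2+\nu}+1\le1.64$ |
| $u\ge3$ | $2-\omega$ |

Every slack with $u\ge2$ is therefore at least $2/(3k^2)$.

### 4.3 The Case $\ell\ge3$ and $k\ge5$

Let $D=k-\ell\ge1$, and put
$$\zeta=\frac\ell{\ell+1},\qquad\kappa=\Big(1+\frac\omega{\ell+1}\Big)^{-1},\qquad\varphi(x)=(\zeta\kappa)^{x-\ell},\qquad\sigma=\frac{(\ell+1)\kappa^D}{k+1}.$$
Then $\tau=\ell/k$, $\sigma\le1$, and $\varphi(0)\le e^{1+\omega}<6$.

Since $1-q+q\zeta\kappa=\kappa$, we have $\tilde\varphi(t)=\zeta^{t-\ell}\kappa^D$. Over the nonnegative integers, $(t+1)\zeta^t$ attains its maximum at $t=\ell$. Hence
$$\tilde\varphi(t)\le\sigma\,\frac{k+1}{t+1}.\tag{3}$$
In particular, the left-hand side of (C1) is at most $\sigma$.

**Bounding (C2).** Let $\mu=(k+1)q=\nu(k+1)/(k+\nu)$. Then $\mu\le\nu\le3$ and $\mu q\le9(k+1)/(k+3)^2\le1$. By (3), the left-hand side of (C2) is at most $\sigma\Gamma$, where
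$$\Gamma=\frac{\mu q^{\ell-1-f}}{u+1}+\frac{u-f}{u}.$$
There are three cases.

- If $f=0$, then $\Gamma\le1+\gamma_1$, where $\gamma_1=\mu q^{\ell-1}/2$.
- If $1\le f\le\ell-2$ or $f\ge3$, then $\mu q^{\ell-1-f}\le f$, so $\Gamma\le1$.
- Otherwise $\ell=3$ and $f=2$, and $\Gamma-1\le\frac\nu{u+1}-\frac2u$. This is linear in $\nu$. It is negative at $\nu=2$, and it equals $\frac{u-2}{u(u+1)}\le\frac1{10}$ at $\nu=3$. So $\Gamma\le1+\gamma_2$, where $\gamma_2=(\nu-2)/10$.

Let $\gamma=\max\{\gamma_1,\gamma_2\}$ if $\ell=3$, and $\gamma=\gamma_1$ otherwise. Then every slack is at least $\tau-\sigma(1+\gamma)$.

**Bounding the slack.** Put
$$x=\frac{D\omega}{\ell+1}\le\frac34,\qquad y=\frac D{\ell(k+1)},\qquad z=\frac D{k(\ell+1)}\left(\nu-\frac{4k}{3(k+1)}\right).$$
We have $\sigma/\tau=(1+y)\kappa^D\le(1+y)/(1+x)$. Also $x-y\ge z$, because $\ell\ge3$. Therefore
$$\tau-\sigma(1+\gamma)\ge\tau\,\frac{z-\gamma(1+y)}{1+x}.\tag{4}$$

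**Claim 4.2.** $\gamma(1+y)\le0.95\,z$.

*Proof.* Consider $\gamma_1$ first. When $\ell$ increases by one, $y$ decreases, and $\gamma_1/z$ is multiplied by at most $q\cdot\frac54\cdot2<1$. So it suffices to treat $\ell=3$, where $1+y=\frac{4k}{3(k+1)}$. By the AM–GM inequality,
$$4k\,\gamma_1(1+y)=\frac83\cdot\frac{k^2\nu^3}{(k+\nu)^3}\le\frac{32}{81}\nu^2.$$
On the other hand,
$$4kz=(k-3)\Big(\nu-\frac43\Big)+\frac43\cdot\frac{k-3}{k+1}\ge2\Big(\nu-\frac{10}9\Big),$$
since the middle expression increases with $k$. The inequality $\frac{32}{81}\nu^2\le1.9(\nu-\frac{10}9)$ holds at $\nu=2$ and at $\nu=3$. By convexity it holds in between.

For $\gamma_2$ we have $\ell=3$. Then $\gamma_2(1+y)\le\frac2{15}(\nu-2)$ and $z\ge\frac1{10}(\nu-\frac43)$. For $\nu\le3$, the ratio of these bounds is at most $0.8$. $\square$

Finally, $\tau z\ge\frac\ell k\cdot\frac{2}{3k(\ell+1)}\ge\frac1{2k^2}$. By (4) and the claim, every slack is at least $0.05/(3.5k^2)=1/(70k^2)$.

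### 4.4 Small Committees

Three pairs $(k,\ell)$ remain. Take $\varphi(x)=T-x$, so that $\tilde\varphi(t)=T-k+(k-t)(1-q)$. Substituting the bounds on $q$ from Lemma 3.1 gives the table below. Its last two columns bound the left-hand sides of all instances of (C1) and (C2).

| $(k,\ell)$ | $T$ | $\sigma$ | $\tau$ | upper bounds on $\tilde\varphi(0),\dots,\tilde\varphi(k)$ | (C1) | (C2) |
|---|---|---|---|---|---|---|
| $(3,2)$ | $4$ | $0.8$ | $4/3$ | $2.65,\ 2.10,\ 1.55,\ 1$ | $1.30$ | $1.25$ |
| $(4,2)$ | $4$ | $0.65$ | $1$ | $2.52,\ 1.89,\ 1.26,\ 0.63,\ 0$ | $0.92$ | $0.93$ |
| $(4,3)$ | $6$ | $1.6$ | $9/4$ | $4.52,\ 3.89,\ 3.26,\ 2.63,\ 2$ | $2.23$ | $1.82$ |

Every slack is at least $0.02$. This completes the proof of Proposition 4.1. $\square$

### 4.5 Tightness of the Threshold

We use the following part of the main theorem of [1]. For constant $m>k\ge2$, the Erdős–Rényi model with parameter $x$ has an AJR committee with probability $o(1)$ if $1/k<x<p_2^*$. At $x=p_2^*$, this probability is bounded away from $1$.

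That model is $p$-smoothed whenever $x\ge p$. For $k\ge3$, Lemma 3.1 gives $p_2^*\ge2/(k+2)>1/k$. This proves part 2 of Theorem 2.2, except when $k=2$ and $p<p_2^*=1/2$.

In that case, choose $x$ with $\max\{p,1/4\}<x<1/2$. Take three candidates and three equal blocs of voters. Each bloc approves its own candidate with probability $1$, and each other candidate with probability $x$. Fix a committee. Measured in units of $n/2$, the numbers of the loser's supporters with satisfaction $0$, $1$, and $2$ converge in probability to
$$\alpha_0=\tfrac23(1-x)^2,\qquad\alpha_1=\tfrac83x(1-x),\qquad\alpha_2=2x^2.$$
Their sum is $(2+4x)/3>1$, and $2\alpha_0+\alpha_1=\frac43(1-x^2)>1$. So the $\lceil n/2\rceil$ least satisfied supporters form a $1$-cohesive group. Its average satisfaction tends to $\max\{1-\alpha_0,\ 2-2\alpha_0-\alpha_1\}<1$. This holds for all three committees. $\square$

## 5 Proof of Theorem 2.3

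We now assume that all $p_{vc}\le\theta$. Let $w:\{0,1,\dots\}\to[0,\infty)$ be convex and non-increasing, and extend it by linear interpolation. Let $W$ maximize the expected Thiele score $\mathbb E\sum_v\sum_{j<|A(v)\cap W|}w(j)$. Put
$$U_v=|A(v)\cap W|,\qquad R=\frac1n\sum_v\mathbb E\big[U_v\,w(U_v-1)\big],$$
where the bracket is $0$ when $U_v=0$.

**Lemma 5.1.**

*(a) With probability $1-o(1)$, every $\ell$-cohesive group with average satisfaction $\bar u<\ell$ satisfies $\ell\,w(\bar u)\le\theta^{\ell-1}R+o(1)$.*

*(b) If the density is at least $\lambda$, then $\frac\lambda n\sum_v\mathbb E\,w(U_v)\le R$.*

*Proof.* For each candidate $c$, let $G(c)=\sum_vp_{vc}\,\mathbb E\,w(U_v)$. For each winner $d$, let $G^-(d)$ be the expected loss in score from removing $d$. Then $\sum_{d\in W}G^-(d)=nR$.

Since $w$ is non-increasing, $G(d)\le G^-(d)$ for each winner $d$. For the same reason, replacing $d$ by a loser $c$ raises the expected score by at least $G(c)-G^-(d)$. By optimality, $G(c)\le nR/k$ for every loser $c$. So the average of $G$ over all $m$ candidates is at most $nR/k$, which gives (b).

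For (a), let $L$ be an $\ell$-set that contains a loser $c$. Voter $v$ approves all of $L$ with probability at most $\theta^{\ell-1}p_{vc}$, and conditioning on this event stochastically increases $U_v$. Hence
$$\mathbb E\sum_{v:\,L\subseteq A(v)}w(U_v)\le\theta^{\ell-1}G(c)\le\theta^{\ell-1}\frac{nR}k.$$
By Hoeffding's inequality, all these sums are within $o(n)$ of their means with probability $1-o(1)$. By Jensen's inequality, a group as in (a) contributes at least $(\ell n/k)\,w(\bar u)$ to one of them. $\square$

We also use a theorem of Barbour and Hall [16]. A sum of independent Bernoulli variables with means at most $\theta$ is within total variation distance $\theta$ of the Poisson variable with the same mean. Note that $g'(x)=(2-x^2)e^{-x}$, so $g$ is largest at $\sqrt2$ and decreases afterwards.

### 5.1 The Levels That Can Fail

For $w(u)=1/(u+1)$ we have $R\le1$ and $\ell w(\ell)=\ell/(\ell+1)$. So Lemma 5.1(a) gives the first statement of part 1.

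Now suppose $\theta^\ell>\ell/(\ell+1)$. Take $J$ equal blocs of voters, each with its own $\ell+1$ candidates. Voters approve the candidates of their bloc with probability $\theta$, and no others. Let $k=m-1=(\ell+1)J-1$.

Given a committee, let $L$ consist of the loser and $\ell-1$ winners of the same bloc. With high probability, $(1+o(1))\theta^\ell n/J$ voters approve all of $L$. For large $J$, this exceeds $\ell n/k$. Their average satisfaction tends to $\ell-1+\theta<\ell$. This proves the second statement of part 1.

### 5.2 The Shortfall at Level One

Take $w(u)=\max\{2-u,0\}$. Then $u\,w(u-1)=2\cdot\mathbf 1[u\in\{1,2\}]$. Under a Poisson distribution with mean $x$, this has expectation $g(x)$. Hence $R\le g(\sqrt2)+2\theta$. By Lemma 5.1(a), a $1$-cohesive group with $\bar u<1$ has $2-\bar u\le R+o(1)$. This is the guarantee in part 2.

For tightness we use the computation of [1]. Fix $x\in[\sqrt2,\lambda^*)$, and take the Erdős–Rényi model with parameter $x/k\le\theta$. Let $n\to\infty$ and then $k\to\infty$. Measured in units of $n/k$, the number of a loser's supporters with satisfaction $j$ tends to $\alpha_j=x^{j+1}e^{-x}/j!$. We have
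$$\alpha_0+\alpha_1=x(1+x)e^{-x}<1<g(x)\le\alpha_0+\alpha_1+\alpha_2.$$
So, for every committee, the $\lceil n/k\rceil$ least satisfied supporters have average satisfaction tending to $2-2\alpha_0-\alpha_1=2-g(x)<1$. Taking $x=\sqrt2$ completes part 2.

### 5.3 The Density Threshold

**Lower bounds.** The last example has density $x$. Letting $x\to\lambda^*$ gives $\Lambda(\theta)\ge\lambda^*$.

For $s\ge2$, let $\ell=\lfloor s\rfloor-1$. Then $\theta^\ell\ge1-\ell/s^2>\ell/(\ell+1)$, so the bloc example of Sect. 5.1 applies. As $J\to\infty$, its density tends to $\theta(\ell+1)>s-2$. For $s<2$, the bound $s-2$ is trivial.

**Upper bound for all $\theta$.** Let the density be at least $\lambda>s+23$, and take
$$w(u)=\int_0^1e^{2x}(1-x)^u\,dx.$$
Integration by parts gives $u\,w(u-1)=1+2w(u)$ for $u\ge1$. Lemma 5.1(b) then yields $R\le1+2R/\lambda$, that is, $R\le1+\frac2{\lambda-2}$.

Next, $\ell w(\ell)\ge1+\frac1{\ell+10}$ for all $\ell\ge1$. For $\ell=1$, this follows from $w(1)=(e^2-3)/4$. For $\ell\ge2$, applying the recursion three times gives
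$$\ell w(\ell)\ge1+\frac{(\ell-1)(\ell+6)}{(\ell+1)(\ell+2)(\ell+3)}\ge1+\frac1{\ell+10}.$$

Let $S=\max\{s,11\}\le s+10$. Since $\theta^{1-\ell}\ge1+(\ell-1)/S^2$, the AM–GM inequality gives
$$\theta^{1-\ell}\ell w(\ell)-1\ge\frac{\ell-1}{S^2}+\frac1{\ell+10}\ge\frac2S-\frac{11}{S^2}\ge\frac2{S+11}>\frac2{\lambda-2}.$$
By Lemma 5.1(a), $W$ provides AJR with probability $1-o(1)$.

**Upper bound for small $\theta$.** Let the density be at least $\lambda\in[\lambda^*,3]$. Take
$$w(u)=\max\{2-u,0\}+\frac{4\theta}{u+1},\qquad\beta=\frac{\lambda^2-2}{2+\lambda}\ge0.$$
Adding $\beta$ times the inequality of Lemma 5.1(b), we get
$$R\le\frac1n\sum_v\mathbb E\big[(1+\beta)\,U_v\,w(U_v-1)-\beta\lambda\,w(U_v)\big].$$
Let $x=\mathbb E\,U_v$. By the Poisson approximation, the term of voter $v$ is at most
$$\big((1+\beta)x-\beta\lambda\big)(2+x)e^{-x}+O(\theta),$$
with an absolute implied constant. The main term is log-concave in $x$ wherever it is positive. By the choice of $\beta$, its derivative vanishes at $x=\lambda$, where its value is $g(\lambda)$. Hence $R\le g(\lambda)+O(\theta)$.

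On $[\lambda^*,3]$, the derivative $g'$ is negative and bounded away from zero. So for a suitable absolute constant $C'$ and all small $\theta$, the choice $\lambda=\lambda^*+C'\theta$ gives $R\le1$. Then $R<w(1)$, and $\theta^{\ell-1}R\le\theta<\ell w(\ell)$ for all $\ell\ge2$. By Lemma 5.1(a), $W$ provides AJR with probability $1-o(1)$. This completes the proof of Theorem 2.3. $\square$

## 6 Conclusion and Future Directions

The threshold $p_2^*$ was found in a fully symmetric model, but it is the exact amount of noise that restores AJR in arbitrary elections. Above it, and with enough voters, local search finds with high probability a committee whose existence is $\Sigma_2^p$-complete to decide in the worst case.

Several questions remain open. We have not optimized the number of voters in Theorem 2.2, and the exponent of $k$ is probably far from the truth. Outside the limit $\theta\to0$, we determine $\Lambda(\theta)$ only up to an additive constant. Our proofs also rely on the noise being independent across candidates. Finally, since the core is now known to be non-empty [7], it is natural to ask whether the same amount of noise guarantees a committee that provides AJR and lies in the core.

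## A Proof of Lemma 3.1

Substituting $y=kx/(1-x)$ turns $F_k(x)$ into
$$\Phi_k(y)=y(2+y)\Big(1+\frac yk\Big)^{-(k+1)}.$$
The equation $\Phi_k(\nu)=1$ is (1). For $y>2$, the logarithmic derivative of $\Phi_k$ is
$$\frac1y+\frac1{2+y}-\frac{k+1}{k+y}\le\frac1y-\frac2{2+y}<0.$$
So $\Phi_k$ decreases strictly on $[2,\infty)$, and it tends to $0$.

We have $\Phi_k(2)=8\big(\frac k{k+2}\big)^{k+1}$. This equals $1$ for $k=2$. It increases with $k$, because
$$(k+1)\ln\frac{k+2}k=2\sum_{i\ge0}\frac{(k+1)^{-2i}}{2i+1}$$
decreases with $k$. Hence $\nu\ge2$, with equality for $k=2$.

For $k\ge5$, the inequality $\ln(1+\frac3k)\ge\frac6{2k+3}$ gives $\Phi_k(3)\le15e^{-36/13}<1$. Thus $\nu\le3$.

For the two remaining values of $k$, we have $F_3(x)=3x(1-x)^2(2+x)$ and $F_4(x)=8x(1-x)^3(1+x)$. Direct evaluation gives
$$F_3(0.45)>1>F_3(0.46)\qquad\text{and}\qquad F_4(0.37)>1>F_4(0.38).$$
These yield the stated intervals for $q$, and both intervals imply $\nu<3$.

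Finally, $\Phi_k\to g$ uniformly on $[2,3]$, where $g$ is strictly decreasing. Therefore $\nu\to\lambda^*$, and $kq=\nu/(1+\nu/k)\to\lambda^*$. $\square$
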